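\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}
\def\OO{\mathcal O}\def\MM{\mathcal M}\def\PP{\mathcal P}
\def\QQ{\mathcal Q}\def\CC{\mathcal C}\def\VV{\mathcal V}\def\TT{\mathcal T}
\def\v{\mathbf v}\def\u{\mathbf u}\def\w{\mathbf w}\def\t{\mathbf t}
\def\Db{\mathrm D^{\mathrm b}}\def\bmu{\boldsymbol\mu}
\def\tL{\widetilde\Lambda}\def\tP{\widetilde P}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\rk}{rk}
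\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Stable sheaves on bielliptic surfaces]{Stable sheaves on bielliptic surfaces:\\ every polarization, every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ranks, determinants and second Chern classes of slope-stable sheaves on a bielliptic or quasi-bielliptic surface, for an arbitrary polarization and over any algebraically closed field. In positive discriminant there is a single obstruction, which lies in the Mukai lattice. When it vanishes and the rank is at least two, the sheaf can be chosen locally free with prescribed determinant. In discriminant zero we classify the stable sheaves, and find Chern characters that satisfy the Bogomolov inequality but carry no semistable sheaf. This extends, and in one case corrects, Nuer's theorem for generic polarizations over the complex numbers. We also decide when Bridgeland stable objects exist, including on intersections of walls.
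\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first thing one wants to know about a moduli space of stable sheaves is whether it is empty. For complex bielliptic surfaces, Takemoto \cite{Tak73} and Umemura \cite{Ume75} treated some cases of discriminant zero, and Nuer \cite[Theorem 1.1]{Nue} gave a classification for generic polarizations. The moduli spaces have since been used to study Ulrich bundles \cite{Mas}, and their topology is investigated in \cite{Pis}. The derived categories of bielliptic surfaces in positive characteristic are studied in \cite{Toc}.

Both hypotheses of Nuer's theorem matter. When the polarization reaches a wall, all slope-stable sheaves may disappear. In characteristics $2$ and $3$ the canonical cover, on which the proof relies, can be trivial or inseparable, and quasi-bielliptic surfaces appear. In this paper we remove both hypotheses.

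\subsection*{Summary of Results and Techniques}
We work over an algebraically closed field $k$. A \emph{bielliptic surface} is a smooth minimal projective surface $S$ with $\kappa=0$ and $b_2=2$, so that \emph{quasi-bielliptic surfaces are included}. Such a surface is a quotient $(A\times B)/G$, and it has two fibrations $p_A\colon S\to A/G$ and $p_B\colon S\to\P^1$ with fibre classes $B$ and $A$. There are integers $m\ge2$ and $\lambda\ge1$ with $m\lambda=|G|$ such that $A_0=A/m$ and $B_0=B/\lambda$ form a basis of $\Num(S)$. Outside characteristics $2$ and $3$ we have $m=\ord(K_S)$. Section \ref{sec:surfaces} has the details.

The Mukai vector $\v(E)=(\rk E,c_1(E),\chi(E))$ lies in $\Lambda=\Z\oplus\Num(S)\oplus\Z$, which carries the pairing $\langle(r,D,s),(r',D',s')\rangle=D.D'-rs'-r's$. Our answers involve the sublattice
\[
P=m\Z\oplus(\Z A+\Z B)\oplus\Z\subset\Lambda .
\]
Let $\v^2>0$. A \emph{Hilbert--Chow class} for $\v$ is a vector $\u\in P$ with $\u^2=0$ and $\langle\u,\v\rangle=1$. An \emph{exceptional splitting} is a decomposition $\v=\u_1+\u_2$ with $\u_i\in P$, $\u_i^2=0$ and $\langle\u_1,\u_2\rangle=2$. It can exist only if $m=2$ and $\v^2=4$.

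Semistable sheaves satisfy $\v^2\geq0$ (Lemma \ref{lem:Bogomolov}), and in rank one the problem is solved by twisted ideal sheaves. The first main theorem treats positive square.

\begin{Thm}\label{main:positive}
Let $S$ be a bielliptic surface and $\omega$ any ample divisor. Let $\v=(r,D,s)$ with $r\ge2$ and $\v^2>0$, and let $L$ be any line bundle of numerical class $D$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item There is a $\mu_\omega$-stable sheaf with Mukai vector $\v$.
\item There is a $\mu_\omega$-stable locally free sheaf with Mukai vector $\v$ and determinant $L$.
\item No Hilbert--Chow class for $\v$ has positive rank and the same $\mu_\omega$-slope as $\v$.
\end{enumerate}
\item If these conditions hold, then $\mu_\omega$-stable locally free sheaves are dense in the stack of $\mu_\omega$-semistable sheaves with Mukai vector $\v$, unless $\v$ has an exceptional splitting with $\omega.(r\,c_1(\u_i)-\rk(\u_i)D)=0$.
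\item There is always an $\omega$-Gieseker semistable sheaf with Mukai vector $\v$ and determinant $L$. There is a Gieseker stable one if and only if no Hilbert--Chow class for $\v$ has $\omega$-Hilbert polynomial proportional to that of $\v$.
\end{enumerate}
\end{Thm}

For generic $\omega$ over $\mathbb C$ this gives back \cite[Theorem 1.1(2)]{Nue}; see Remark \ref{rem:generic}. The obstruction in (c) does occur, and there is a sharp bound for where it begins.

\begin{Cor}\label{main:bound}
The conditions of Theorem \ref{main:positive}(1) fail on at most finitely many rays of the ample cone. They hold for every $\omega$ if $\v$ is not primitive or if $r\le|G|\,\v^2/2$. For each $N\ge1$, the vector $\v=(N|G|+1,\,N(B-A),\,-N)$ has $\v^2=2N$ and is not the Mukai vector of any $\mu_{A+B}$-stable sheaf.
\end{Cor}

Every primitive isotropic vector has the form
\[
x\otimes y:=(x_0y_0,\ x_0y_1A_0+x_1y_0B_0,\ x_1y_1)
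\]
for primitive $x=(x_0,x_1)$ and $y=(y_0,y_1)$ in $\Z^2$. If $F$ is the reduction of a fibre of $p_B$ of multiplicity $m_F\ge1$, we put $\nu_F=m/m_F$.

\begin{Thm}\label{main:isotropic}
Let $\u=x\otimes y$ be primitive of positive rank, let $n\ge1$, and let $\omega$ be any ample divisor. There is a $\mu_\omega$-stable sheaf with Mukai vector $n\u$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\lambda\mid y_0$, and $n=\nu_F/\gcd(\nu_F,x_0)$ for some $F$;
\item[(b)] $\lambda\nmid y_0$, $m\nmid x_0$, and $n$ divides $m/\gcd(m,x_0)$;
\item[(c)] $\lambda\nmid y_0$, $m\mid x_0$, and $n=\lambda$.
\end{itemize}
Such a sheaf is locally free. A $\mu_\omega$-semistable sheaf with Mukai vector $n\u$ fails to exist exactly when $\lambda\nmid y_0$, $m\mid x_0$ and $\lambda\nmid n$.
\end{Thm}

The determinants that occur are listed in Proposition \ref{prop:det}. Over $\mathbb C$, cases (a) and (b) agree with \cite[Theorem 1.1(1)]{Nue}. Case (c) corrects that statement, which also allows $n=1$. For example, in Types 2, 4 and 6 no semistable sheaf has Mukai vector $(\ord(K_S),B_0,0)$. Remark \ref{rem:counter} checks this directly.

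Theorem \ref{main:positive} follows from a result on the family $\Sigma$ of Bridgeland stability conditions $\sigma_{\omega,\beta}$. To record determinants we use the \emph{class} $(\rk,\det,\chi)$ of an object in $\tL=\Z\oplus\NS(S)\oplus\Z$. We call $\u$ \emph{aligned} with $\v$ at $\sigma$ if $Z_\sigma(\u)\in\R\, Z_\sigma(\v)$.

\begin{Thm}\label{main:Bridgeland}
Let $\v\in\tL$ with $\v^2>0$, and let $\sigma\in\Sigma$ be arbitrary.
\begin{enumerate}
\item The stack $\MM_\sigma(\v)$ of $\sigma$-semistable objects is a nonempty local complete intersection of pure dimension $\v^2$.
\item It contains a $\sigma$-stable object if and only if no Hilbert--Chow class is aligned with $\v$.
\item In that case the stable objects are dense, unless $\v$ has an exceptional splitting into aligned vectors.
\end{enumerate}
\end{Thm}

Isotropic vectors of pairing one are known to produce totally semistable walls on abelian surfaces \cite{MYY,YY}, K3 surfaces \cite{BM14} and Enriques surfaces \cite{NY}. For complex bielliptic surfaces, both Hilbert--Chow classes and exceptional splittings appear in Nuer's description of the generic point of a wall \cite[\S12]{Nue}. Non-generic polarizations on K3 or abelian surfaces are considered in \cite{Zow,BMOY}. As in \cite{Nue}, we combine wall-crossing with Bridgeland's relative Fourier--Mukai transforms \cite{Bri98}.

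We do not use the canonical cover. Instead we transform sheaves into one-dimensional twisted sheaves on the Jacobian of $p_A$. In Part \ref{part:isotropic} this classifies the isotropic stable objects. In Part \ref{part:positive} it shows that the moduli spaces have the expected dimension, even when they are nowhere smooth. We then bound the strictly semistable locus at an arbitrary $\sigma$. In the one case where a dimension count cannot produce a stable object, Hartshorne's connectedness theorem does.

\subsection*{Open Questions and Further Directions}
Suppose that $K_S$ is trivial and $\v^2>0$. By Theorem \ref{main:Bridgeland} the moduli space of stable objects has dimension $\v^2+1$, while all its tangent spaces have dimension $\v^2+2$. Hence it is everywhere non-reduced. What are the singularities and the Kodaira dimension of its reduction? We also do not treat the existence problem for twisted sheaves on $S$, or over fields that are not algebraically closed.

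\subsection*{Notation}
We write $\Db(X,\alpha)$ for the bounded derived category of coherent sheaves twisted by $\alpha\in\Br(X)$. The symbols $\sim$ and $\equiv$ denote linear and numerical equivalence. Numerical notions apply to elements of $\tL$ through their images in $\Lambda$. References to \cite{Nue} are to the arXiv version.

\section{Bielliptic surfaces}\label{sec:surfaces}

\subsection{The seven families in arbitrary characteristic}
We use the following part of the classification of Bombieri and Mumford. Their groups are also tabulated in \cite{Mar22}.

\begin{Thm}[{\cite{BoMu77,BoMu76}}]\label{thm:BoMu}
A bielliptic surface $S$ has $K_S$ torsion and $\chi(\OO_S)=0$, and $S=(A\times B)/G$. Here $A$ is an elliptic curve, $B$ is an elliptic curve or, in characteristic $2$ or $3$, possibly a cuspidal cubic, and $G\subset A$ is a finite subgroup scheme acting faithfully on $B$. The map $p_A\colon S\to A/G$ is the Albanese map, and its closed fibres are isomorphic to $B$. The map $p_B\colon S\to B/G\cong\P^1$ has general fibre $A$.

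Let $H\subset G$ be the subgroup scheme acting on $B$ by translations, and put $\lambda=|H|$ and $m=|G/H|$. Then:
\begin{enumerate}
\item $(m,\lambda)$ is one of $(2,1),(2,2),(4,1),(4,2),(3,1),(3,3),(6,1)$.
\item The length of each $G$-orbit in $B$ is divisible by $\lambda$, and some orbit has length $\lambda$.
\item If $m=4$ then $G/H\cong\bmu_4$, except for $G=\Z/4$ in characteristic $2$. In that case, and when $m=6$, the group $G$ has a single fixed point on $B$.
\end{enumerate}
\end{Thm}

Items (1)--(3) are read off from the lists as follows. For smooth $B$ one has $G=H\times\Z/m$, where $\Z/m$ fixes the origin. For cuspidal $B$ in characteristic $p$, the orbit of the cusp has length $p$. Moreover $H$ is trivial and $G$ fixes a smooth point, except when $G$ is $\bmu_3\times\Z/3$, $\bmu_2\times\Z/2$, $\bmu_4\times\Z/2$, or $A[2]$ with $A$ supersingular. In these four cases $H$ is $\Z/3$, $\Z/2$, $\Z/2$, $\boldsymbol\alpha_2$ respectively.

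By a \emph{reduced fibre} we always mean the reduction $F$ of a fibre of $p_B$. It is an orbit of $A$, hence an elliptic curve, and $F.B$ is the length of the corresponding $G$-orbit. Since $m_FF\sim A$ and $A.B=|G|=m\lambda$, item (2) says that $\nu_F=m/m_F$ is an integer, equal to $1$ for some $F$. We have $F\equiv\nu_FA_0$.

\begin{Lem}\label{lem:divisors}
\begin{enumerate}
\item $\Num(S)=\Z A_0\oplus\Z B_0$ with $A_0^2=B_0^2=0$ and $A_0.B_0=1$.
\item Each class in $\NS(S)$ of numerical class $A_0$ contains a reduced fibre.
\item The effective divisors in an ample numerical class $D$ form a scheme of dimension $D^2/2$.
\item $K_S\in p_A^*\Pic^0(A/G)$. If $G\cong\bmu_4$, then $p_B$ has exactly three multiple fibres $4F_0,4F_1,2F_2$, and $K_S\sim F_2-F_0-F_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For smooth $B$ see \cite{Ser90,Toc}. The following argument covers all cases. The generic fibre $X$ of $p_B$ is an $A$-torsor over $k(t)$. Over the henselization at a fibre $m_FF$ it has a point of degree $m_F$, so $m[X]$ is everywhere locally trivial. The locally trivial torsors form the group $\Br(A\times\P^1)=0$ \cite[\S4]{Gro68}. Thus $\Pic^m_X$ has a rational point, and this comes from a line bundle because $\Br(k(t))=0$. So some divisor $D$ has $D.A=m$, that is, $D.A_0=1$. As $\Num(S)$ is even of rank two, it is a hyperbolic plane. Since $B.A_0=\lambda$, its second isotropic generator is $B_0$.

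(2) If $L\equiv A_0$, then $R^1p_{A*}L=0$, and $p_{A*}L$ is a nonzero bundle of degree $\chi(L)=0$ on an elliptic curve. Some twist of it by $\Pic^0(A/G)$ has a section. The resulting divisor has degree zero on $A$, so it is a sum of reduced fibres. There is only one summand, since $F\equiv\nu_FA_0$.

(3) Let $L$ be ample. Its translates under $A$ differ from $L$ by elements of $\Pic^0(S)(k)=p_A^*\Pic^0(A/G)$. By the see-saw principle, $L$ pulls back to a product $L_A\boxtimes L_B$ on $A\times B$. Hence $p_{A*}L$ pulls back to $L_A\otimes H^0(L_B)$ on $A$, so it is semistable of positive degree. Also $R^1p_{A*}L=0$. Therefore $h^0(L)=\chi(L)=D^2/2$. Finally, $\dim\Pic(S)=1$.

(4) The fibres of $p_A$ are integral with trivial dualizing sheaf, and $K_S\equiv0$. This gives the first claim. If $G\cong\bmu_4$, then $\OO_S$ is a direct summand of the direct image of $\OO_{A\times B}$. Hence $R^1p_{B*}\OO_S$ is torsion-free, and there are no wild fibres. The canonical bundle formula \cite[Theorem 2]{BoMu77} reads $K_S\sim-2A+\sum(m_F-1)F$, so $\sum(1-1/m_F)=2$. All $m_F$ divide $4$ and one of them equals $4$, which forces $(4,4,2)$. Substituting $2A\sim4F_0+4F_1$ gives the formula.
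\end{proof}

Since $A$ and $B$ are nef, an effective class $aA_0+bB_0$ has $a,b\ge0$, and the ample classes are those with $a,b>0$.

\subsection{The algebraic Mukai lattice}
By Riemann--Roch, $\langle\v(E),\v(E')\rangle=-\chi(E,E')$. The lattice $\Lambda$ is even of signature $(2,2)$. The formula for $x\otimes y$ identifies it with $\Z^2\otimes\Z^2$. The isotropic vectors are the pure tensors, and
\begin{equation}\label{eq:tensor}
\langle x\otimes y,x'\otimes y'\rangle=-\det(x,x')\det(y,y').
\end{equation}
We use two properties of $P$, which follow from $A.B=m\lambda$ and $\lambda\mid m$:
\begin{itemize}
\item the pairing of any two elements of $P$ is divisible by $m$;
\item a primitive vector $x\otimes y$ lies in $P$ if and only if $m\mid x_0$ and $\lambda\mid y_0$.
\end{itemize}
We write $\tP\subset\tL$ for the lift of $P$ obtained by taking $\Z A+\Z B$ inside $\NS(S)$.

The next lemma rests on the absence of rigid objects, which is due to Sosna \cite[Proposition 5.5]{Sos} in characteristic zero.

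\begin{Lem}\label{lem:Bogomolov}
Let $E\in\Db(S)$ satisfy $\hom(E,E)=1$, $\ext^2(E,E)\le1$, and $\Ext^i(E,E)=0$ for $i\notin\{0,1,2\}$. Then $\v(E)^2\ge0$. In particular, the Bogomolov inequality holds on $S$.
\end{Lem}

\begin{proof}
Since $\v(E)^2\ge\ext^1(E,E)-2$ and $\Lambda$ is even, it suffices to exclude $\Ext^1(E,E)=0$. In that case $E$ is an open point of the moduli space of simple complexes \cite{Lie06}. So it is fixed by the connected group $A\times\Pic^0(A/G)$, acting by translation and tensor product. The same is then true of a nonzero cohomology sheaf $E'$ of $E$. The support of $E'$ is $A$-invariant, so $p_{A*}(E'\otimes L)$ has positive rank for $L$ sufficiently ample. This sheaf is invariant under tensoring with $\Pic^0(A/G)$, and taking determinants gives a contradiction.

The hypotheses hold for slope-stable sheaves, by Serre duality. The inequality passes to slope-semistable sheaves by the Hodge index theorem.
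\end{proof}

\part{Fourier--Mukai transforms and isotropic vectors}\label{part:isotropic}

\section{Review: Bridgeland stability}\label{sec:review}

For real classes $\omega,\beta$ with $\omega$ ample, tilting produces a stability condition $\sigma_{\omega,\beta}$ with central charge $\langle e^{\beta+i\omega},-\rangle$ \cite{Bri08,AB13,MS17}. These form a connected family $\Sigma$. Given Lemma \ref{lem:Bogomolov} and the boundedness theorem of \cite{Lan04}, the construction and the facts below hold in every characteristic; see \cite{Kos} and \cite[\S\S21, 25]{BLMNPS}.

Fix $\sigma\in\Sigma$ and $\v$ with $Z_\sigma(\v)\neq0$, and choose a phase $\phi$ for $Z_\sigma(\v)$. The choice matters only up to an even shift. The semistable objects of phase $\phi$ form an abelian category $\PP$ of finite length, whose simple objects are the stable ones. It is preserved by $-\otimes K_S$, so its objects have $\Ext$ groups only in degrees $0,1,2$. Let $\MM_\sigma(\v)$ be the stack of objects of $\PP$ of class $\v$, for $\v$ in $\Lambda$ or in $\tL$.

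\begin{itemize}
\item[(S1)] $\MM_\sigma(\v)$ is an open substack, of finite type, of the stack of complexes without negative self-extensions. Its stable locus is open, and is a $\mathbb G_m$-gerbe over an algebraic space $M^s_\sigma(\v)$. The miniversal deformation of $E$ is cut out in $\Ext^1(E,E)$ by $\ext^2(E,E)$ equations \cite{Lie06,Tod08,BLMNPS}.
\item[(S2)] For $\sigma'$ close enough to $\sigma$, an object $E$ of class $\v$ is $\sigma'$-semistable if and only if it is $\sigma$-semistable and $\phi'(E')\le\phi'(E)$ for all $0\ne E'\subsetneq E$ in $\PP$. Here $\phi'$ is the phase of $Z_{\sigma'}$ near $\phi$. Stability corresponds to strict inequalities. See \cite[\S9]{Bri08}, \cite[Proposition 3.3]{BM11} and \cite[\S\S5, 9]{BM14}.
\item[(S3)] The real and imaginary parts of $e^{\beta+i\omega}$ span a positive plane, and this identifies $\Sigma$ with the set of positive planes in $\Lambda_\R$. Suppose a stability condition has central charge given by a positive plane, and all skyscraper sheaves are stable of the same phase. Then it is $\widetilde{\mathrm{GL}}{}_2^+(\R)$-equivalent to a member of $\Sigma$ \cite[\S10]{Bri08}.
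\item[(S4)] For rational $\omega,\beta$, the category $\PP$ of phase one contains $E[1]$ for each $\mu_\omega$-semistable torsion-free sheaf $E$ of slope $\omega.\beta$. Its stable objects are the skyscraper sheaves and those $E[1]$ with $E$ locally free and $\mu_\omega$-stable \cite[\S2]{Huy08}.
\item[(S5)] Let $\omega$ be rational, and let $\v=(r,D,s)$ have $r>0$, or $r=0<\omega.D$. Let $\beta$ be a rational multiple of $\omega$ with $\omega.(D-r\beta)>0$. For $t\gg0$, the $\sigma_{t\omega,\beta}$-(semi)stable objects of class $\v$ are the even shifts of $\omega$-Gieseker (semi)stable sheaves \cite[\S14]{Bri08}, \cite[\S6]{Tod08}, \cite[\S6]{MS17}.
\end{itemize}

By (S1),
\begin{equation}\label{eq:lower}
\dim_E\MM_\sigma(\v)\ge\ext^1(E,E)-\ext^2(E,E)-\hom(E,E)=\v^2,
\end{equation}
and the stack is a local complete intersection wherever equality holds.

The real vectors aligned with $\v$ form a hyperplane of signature $(1,2)$, in which $\ker Z_\sigma$ is negative definite. Hence
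\[
\CC=\{\w\in\Lambda_\R:\ \w^2\ge0,\ Z_\sigma(\w)\in\R_{>0}Z_\sigma(\v)\}
\]
is one half of a closed Lorentzian cone, with the origin removed. It is convex, so by Lemma \ref{lem:Bogomolov} it contains the Mukai vectors of all nonzero objects of $\PP$. For $\w,\w'\in\CC$ we have
\begin{equation}\label{eq:cone}
\langle\w,\w'\rangle\ge0,\quad\text{with equality only if $\w$ and $\w'$ lie on the same isotropic ray.}
\end{equation}
If $\v^2>0$, then an aligned vector $\w$ with $\w^2\ge0$ lies in $\CC$ exactly when $\langle\w,\v\rangle>0$.

\begin{Lem}\label{lem:nowalls}
If $\w\neq0$ is isotropic, then the $\sigma$-(semi)stable objects with Mukai vector $\w$ do not depend on $\sigma\in\Sigma$. Up to shift, they are the Gieseker (semi)stable sheaves for any polarization. If $\rk\w>0$, the stable ones are the $\mu_\omega$-stable locally free sheaves, for any ample divisor $\omega$.
\end{Lem}

\begin{proof}
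By \eqref{eq:cone}, all subobjects in $\PP$ of such an object have Mukai vectors proportional to $\w$. So (semi)stability is locally constant on $\Sigma$ by (S2). The rest follows from (S4) and (S5).
\end{proof}

We therefore speak of \emph{stable} isotropic objects without naming $\sigma$.

\section{Two Fourier--Mukai transforms}

We need the criterion of Mukai and Bridgeland in a form that does not depend on the characteristic.

\begin{Lem}\label{lem:FM}
Let $M$ be an integral projective surface. Let $\QQ$ be a flat, possibly twisted, family over $M$ of pairwise non-isomorphic stable sheaves on $S$ with isotropic Mukai vector, whose Kodaira--Spencer maps are injective. Then $M$ is smooth, $\QQ_t\otimes K_S\cong\QQ_t$ for all $t$, and $\QQ$ defines an equivalence $\Db(M,\alpha)\to\Db(S)$ for some $\alpha\in\Br(M)$. Moreover $K_M$ is torsion.
\end{Lem}

\begin{proof}
We have $2\le\dim T_tM\le\ext^1(\QQ_t,\QQ_t)=1+\hom(\QQ_t,\QQ_t\otimes K_S)\le2$. This gives the first two claims, and shows that the integral functor is bijective on $\Ext^1(\OO_t,\OO_t)$. By Serre duality the line $\Ext^2(\QQ_t,\QQ_t)$ is spanned by products of classes of degree one, so the functor is bijective on all of $\Ext^*(\OO_t,\OO_t)$. For $s\ne t$, stability and $\chi(\QQ_s,\QQ_t)=0$ give $\Ext^*(\QQ_s,\QQ_t)=0$. Skyscraper sheaves form a spanning class, so the functor is an equivalence by \cite[Proposition 1.49, Corollary 1.56]{Huy06}. It commutes with Serre functors, so $K_M$ is torsion.
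\end{proof}

\subsection{The relative twist}
The fibres of $p_A$ are integral Gorenstein curves of genus one. Sending a point to its ideal sheaf in its fibre therefore identifies $S$ with the relative compactified Picard scheme of degree $-1$ \cite[\S8]{AK80}. Lemma \ref{lem:FM}, applied to the ideal of the diagonal in $S\times_{A/G}S$, shows that
\[
\Theta(E)=\operatorname{cone}(p_A^*Rp_{A*}E\to E)
\]
is an autoequivalence. It acts on $\tL$ by $(r,D,s)\mapsto(r-D.B,\,D-sB,\,s)$. Let $\Gamma$ be the group generated by $\Theta$, the shift, and $-\otimes\OO_S(F)$ for a reduced fibre $F\equiv A_0$.

\begin{Lem}\label{lem:Gamma}
\begin{enumerate}
\item For $\gamma\in\Gamma$ and $\sigma\in\Sigma$ there is $\sigma'\in\Sigma$ such that $\gamma$ identifies the $\sigma$-(semi)stable objects with the $\sigma'$-(semi)stable objects.
\item $\Gamma$ preserves $\tP$ and $P$, and acts on $\Lambda=\Z^2\otimes\Z^2$ through the second factor.
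\item $\Gamma$ moves a primitive $y\in\Z^2$ to $(0,1)$ if $\lambda\mid y_0$, and to $(1,0)$ otherwise.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Only $\Theta$ needs an argument. For any $\sigma'\in\Sigma$, the images under $\Theta$ of the skyscraper sheaves are $\sigma'$-stable by Lemma \ref{lem:nowalls}. They have the same phase, since they form a connected family. By (S3), $\Theta^{-1}\sigma'$ is equivalent to some $\sigma\in\Sigma$. The map $\sigma'\mapsto\sigma$ is the action of an isometry on positive planes, so it is bijective.

(2) The first claim follows from the formula for $\Theta$ and from $mF\sim A$. The three generators send $x\otimes y$ to $x\otimes y'$, with $y'=(y_0-\lambda y_1,y_1)$, $y'=-y$ and $y'=(y_0,y_1+y_0)$ respectively.

(3) If $y_0\ne0$, we can arrange $|y_1|\le|y_0|/2$. If then $y_1\ne0$, we have $0<\lambda|y_1|<2|y_0|$ because $\lambda\le3$, so $\Theta$ or $\Theta^{-1}$ decreases $|y_0|$. The process ends at $\pm(0,1)$ or $\pm(1,0)$. Divisibility of $y_0$ by $\lambda$ is preserved throughout. For $\lambda=1$ we can continue with $(1,0)\mapsto(1,1)\mapsto(0,1)$.
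\end{proof}

\subsection{The Jacobian}
Let $J\to A/G$ be the relative moduli space of rank one torsion-free sheaves $\QQ_t$ with $\chi=0$ on the fibres of $p_A$ \cite{AK80}. Their class in $\tL$ is $(0,B,0)$. \'Etale locally on the base, $J$ is isomorphic to $S$. Lemma \ref{lem:FM} gives an equivalence
\[
\Psi\colon\Db(J,\alpha)\to\Db(S),\qquad\Psi(\OO_t)=\QQ_t .
\]
The automorphism group scheme of $B$ is the semidirect product of the translations and the stabilizer of the origin \cite{BoMu76}. On the compactified Jacobian $\overline{\Pic}{}^0(B)\cong B$, translations act trivially and the stabilizer acts as it does on $B$. Hence $J=((A/H)\times B)/(G/H)$. It is again bielliptic, with invariants $(m,1)$, and we use the notation of Section \ref{sec:surfaces} on $J$ as well.

Let $\TT$ be the class of torsion-free sheaves on $S$ whose restriction to the generic fibre of $p_A$ is semistable of degree zero.

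\begin{Lem}\label{lem:spectral}
\begin{enumerate}
\item If $0\neq E\in\TT$, then $\Psi^{-1}(E)$ is a twisted sheaf of pure dimension one.
\item If $V$ is a twisted sheaf of pure dimension one whose support cycle $C$ is finite over $A/G$, then $\Psi(V)$ lies in $\TT$ and has rank $C.B$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) As $E$ is torsion-free, $\Ext^i(\OO_t,\Psi^{-1}E)=\Ext^i(\QQ_t,E)$ vanishes for $i\ne1,2$. Thus $\Psi^{-1}E$ is locally a complex of vector bundles in degrees $-1$ and $0$. On a general fibre, $E$ is a semistable bundle of degree zero, so only finitely many line bundles of degree zero map to it. Hence $\Ext^*(\QQ_t,E)=0$ for general $t$, and the complex is generically exact. It is therefore a torsion sheaf of projective dimension one, which is pure.

(2) The family $\QQ$ is flat over $J$, and $C\times_{A/G}S$ is finite over $S$, so $\Psi(V)$ is a sheaf. It is flat over $A/G$ because $V$ is. On each fibre it is an iterated extension of $C.B$ sheaves $\QQ_t$. The claims follow.
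\end{proof}

\section{The isotropic case}

On a reduced fibre of $J$ the class $\alpha$ is trivial. We choose a trivialization and regard twisted sheaves on that fibre as ordinary sheaves.

\begin{Prop}\label{prop:objects}
\begin{enumerate}
\item The stable sheaves with Mukai vector in $\Z^2\otimes(0,1)$ are the skyscraper sheaves and the stable bundles on reduced fibres of $S$.
\item The stable sheaves with Mukai vector in $\Z^2\otimes(1,0)$ are the $\QQ_t$ and the sheaves $\Psi(V)$, where $V$ is a stable bundle on a reduced fibre of $J$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) A stable sheaf $V$ of dimension one with $c_1.A=0$ is supported on a single fibre $F$. The map $V(-F)\to V$ is not surjective, and its source and target are stable of the same slope since $F^2=0$. So it vanishes, and $V$ is an $\OO_F$-module. The converse is clear.

(2) Let $E$ be stable with $\v(E)=(z_0,z_1B_0,0)$. Suppose $z_0=0$. Some $\Ext^*(\QQ_t,E)$ is nonzero, since $\Psi$ is an equivalence. As $\chi(\QQ_t,E)=0$, Serre duality gives a nonzero map between $E$ and $\QQ_t$ in one direction or the other. By stability, $E\cong\QQ_t$.

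Next let $V$ be any twisted sheaf of pure dimension one on $J$ whose set-theoretic support is a reduced fibre $F$. Then $\Psi(V)\in\TT$ and $\chi(V,V)=0$. So $\v(\Psi V)=(z_0,z_1B_0,0)$ with $z_0>0$, and we define the slope of $V$ to be $z_1/z_0$. The pair $(z_0,z_1)$ is additive, and a point contributes $(0,\lambda)$. It follows that on $\OO_F$-modules our slope is an increasing affine function of the usual one. It also follows that the slope is unchanged by $-\otimes\OO_J(-F)$.

Suppose that $E$ is stable with $z_0>0$. It is $\mu_\omega$-stable for all $\omega$, and letting $\omega$ tend to $B$ shows that $E\in\TT$. So $E=\Psi(V)$ with $V$ pure of dimension one. Its support is connected and has square $-\chi(V,V)=0$. It is not a fibre of $J\to A/G$, because $z_0>0$. So $V$ is supported on a reduced fibre $F$. By Lemma \ref{lem:spectral}(2), proper saturated subsheaves of $V$ give subsheaves of $E$ of smaller rank. Thus $V$ is stable for our slope. As in (1), it is a stable bundle on $F$.

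Conversely, let $V$ be a stable bundle on $F$, and let $E'$ be a proper nonzero saturated subsheaf of $E=\Psi(V)$. If $c_1(E').B=0$, then $E'$ and $E/E'$ lie in $\TT$. By Lemma \ref{lem:spectral}(1), $E'$ then comes from a subsheaf of $V$, so it does not destabilize $E$. Otherwise $c_1(E').B\le-1$. The $\mu_{A_0+B}$-slopes of subsheaves of $E$ are bounded above, so no such $E'$ destabilizes $E$ for $\omega=A_0+jB$ with $j\gg0$. Hence $E$ is stable.
\end{proof}

To compute the classes in (2), we use the following invariant of divisors on $J$.

\begin{Lem}\label{lem:c}
There is a homomorphism $\tilde c\colon\Pic(J)\to\tL/\Z(0,B,0)$ that sends the support cycle of any one-dimensional twisted sheaf $V$ to the class of $\Psi(V)$. Let $c\colon\Pic(J)\to\Z/\lambda$ be its coefficient of $B_0$. If $\lambda>1$, the reduced fibres $F$ of $J$ are as follows:
\begin{enumerate}
\item $\nu_F=1$, and every value of $c(F)$ occurs;
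\item $\nu_F=m$, and $\tilde c(F)=(m,0,0)$;
\item when $m=4$, there is one further fibre, with $\nu_F=2$ and $c(F)=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Tsen's theorem each integral curve carries a twisted sheaf of rank one. By d\'evissage, two twisted sheaves with the same support cycle differ in $K$-theory by points. So $\tilde c$ is a well-defined homomorphism on divisors. Given a pencil, choose a twisted sheaf whose support cycle is the geometric generic member. After a finite base change it extends to a flat family over a smooth projective curve. The class of the transform is constant in this family, so $\tilde c$ respects linear equivalence.

A line bundle of numerical class $jB_0$ is stable. By Proposition \ref{prop:objects} it comes from a fibre with $\nu_F=1$ and $c(F)=j$. Let $F_0$ be the fibre that carries $\OO_S$. A non-multiple fibre is linearly equivalent to $mF_0$, which gives (2). If $m$ is prime there are no other fibres. Otherwise $(m,\lambda)=(4,2)$, and Lemma \ref{lem:divisors}(4) applies to $J$. The homomorphism $c$ vanishes on the divisible group $p_A^*\Pic^0(A/G)$, hence on $K_J$. So $c(F_2)=c(F_0)+c(F_1)$, which equals $1$ by (1).
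\end{proof}

\begin{Thm}\label{thm:isotropic}
Let $\u=x\otimes y$ be primitive, of any rank, and let $n\geq1$. There is a stable object with Mukai vector $n\u$ if and only if one of the conditions (a)--(c) of Theorem \ref{main:isotropic} holds. The space $M^s_\sigma(n\u)$ has dimension two if $n\u$ is a primitive element of $P$, and dimension at most one otherwise.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:Gamma} we may assume that $y=(0,1)$, or that $\lambda>1$ and $y=(1,0)$. If $x_0=0$, then Proposition \ref{prop:objects} gives $n=1$ and $n=\lambda$ respectively, and the objects are parametrized by $S$ and by $J$. So let $x_0\ne0$.

For a reduced fibre $F$ of $S$, respectively of $J$, the sheaves on $F$ give Mukai vectors that span $\Lambda_F\otimes y$, where
\[
\Lambda_F=\Z(\nu_F,0)+\Z(0,1),\qquad\text{respectively}\qquad\Lambda_F=\Z(\nu_F,c(F))+\Z(0,\lambda).
\]
Rank and degree identify $\Lambda_F$ with $\Z^2$. By \cite{Ati57}, stable bundles on $F$ exist exactly for coprime rank and degree, and they are then parametrized by a curve. So $F$ contributes to $M^s_\sigma(n\u)$ exactly when $n$ is the order of $x$ in $\Z^2/\Lambda_F$.

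For a non-multiple fibre we have $\Lambda_F\otimes y=P\cap(\Z^2\otimes y)$. Hence infinitely many disjoint curves appear in the moduli space if $n\u$ is primitive in $P$, and finitely many curves cover it otherwise. This proves the claim on dimensions.

For $y=(0,1)$ the order of $x$ is $\nu_F/\gcd(\nu_F,x_0)$, which is (a). For $y=(1,0)$ we go through Lemma \ref{lem:c}.
\begin{enumerate}
\item The fibres with $\nu_F=1$ give the order $\lambda$, and also the order $1$ exactly when $\lambda\nmid x_0$.
\item The fibres with $\nu_F=m$ give the order $\lcm(\lambda,m/\gcd(m,x_0))$.
\item For the last fibre, $x\mapsto x_0+2x_1$ identifies $\Z^2/\Lambda_F$ with $\Z/4$. The order is $4$, $1$ or $2$ according as $\gcd(4,x_0)$ is $1$, $2$ or $4$.
\end{enumerate}
For $(m,\lambda)=(2,2),(3,3),(4,2)$ these are the values in (b) and (c).
\end{proof}

\begin{Prop}\label{prop:det}
Let $\w=n\u$, with $\u$ primitive and isotropic, be the Mukai vector of a stable object. The lifts of $\w$ to $\tL$ that are classes of stable objects are:
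\begin{enumerate}
\item the unique lift in $\tP$, if $\w\in P$;
\item the lift that is not divisible by $2$, if $\w\notin P$, $G\cong\bmu_4$ and $n=2$;
\item all lifts, in the remaining cases.
\end{enumerate}
\end{Prop}

\begin{proof}
Normalize $y$ as in the previous proof. The case $x_0=0$ is clear, so consider a stable bundle of rank $\rho$ on $F$. If $\w\in P$, then $m\mid\rho\nu_F$, so $\rho F$ is linearly equivalent to a multiple of a general fibre. The class then lies in $\tP$, directly for $y=(0,1)$ and by Lemma \ref{lem:c}(2) for $y=(1,0)$.

Now let $\w\notin P$, and let $\tau$ be the torsion subgroup of $\NS(S)$. By Lemma \ref{lem:divisors}(2), its elements are differences of reduced fibres of multiplicity $m$. In particular $m\tau=0$, and $\tau=0$ if $G$ has a single fixed point. We also have $\tau=0$ if $(m,\lambda)=(4,2)$. Indeed, all numerically trivial line bundles then come from the fibre $F_0$ of $J$, so they form a connected family. By Theorem \ref{thm:BoMu} two cases remain.

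Suppose that $m$ is prime. For $y=(0,1)$ we have $m_F=m$ and $m\nmid\rho$. As $F$ varies, $\rho F$ runs through all lifts of $\rho A_0$, by Lemma \ref{lem:divisors}(2). For $y=(1,0)$ the rank of $\w$ is prime to $m$, and tensoring with numerically trivial line bundles gives all lifts.

Suppose that $G\cong\bmu_4$, so that $y=(0,1)$. The sections $F_0$ and $F_1$ have different restrictions to a fibre of $p_A$. Hence $\tau=\{0,F_0-F_1\}$ has order two, and $F_2=F_0+F_1$ in $\NS(S)$. Up to sign, $\w=(0,jA_0,d)$ with $j>0$ and $4\nmid j$. If $j$ is odd, both lifts $jF_0$ and $jF_1$ occur. If $j$ is even and $d$ is odd, both lifts $jF_0$ and $\frac j2F_2$ occur. If $j$ and $d$ are even, which is the case $n=2$, only $\frac j2F_2$ occurs.
\end{proof}

In positive rank, tensoring with $\Pic^0(S)$ then produces every determinant in an allowed algebraic class.

\begin{Rem}\label{rem:counter}
Here is an independent check of case (c) over $\mathbb C$. Let $\lambda>1$, and suppose that $E$ is semistable with Mukai vector $(m,B_0,0)$. Its pullback to $A\times B$ is semistable with Chern character $m(1,[\mathrm{pt}\times B],0)$. Its stable factors are therefore $m$ line bundles $L_A\boxtimes L_B$ with $\deg L_A=1$. The group $G$ permutes them and acts freely on $\Pic^1(A)$. This contradicts $|G|=m\lambda>m$. The construction in \cite[Lemma 10.7]{Nue} starts from an effective divisor of numerical class $B_0$. For $\lambda>1$ there is none, since it would be a sum of fibres of $p_A$.
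\end{Rem}

\part{Mukai vectors of positive square}\label{part:positive}

\section{Families of one-dimensional sheaves}

A moduli space of stable objects has dimension $\v^2+1$ or $\v^2+2$ at each point. The next result will exclude the second value when $\v^2>0$. Its proof shows that the fibres of the support map are isotropic, as Laumon did for the global nilpotent cone \cite{Lau88}.

\begin{Prop}\label{prop:support}
Let $X$ be a bielliptic surface and $\alpha\in\Br(X)$. Let $\VV$ be a flat family, over a smooth variety $Y$, of simple $\alpha$-twisted sheaves of pure dimension one. Assume that their support class $D$ has $D^2>0$, and that $\VV_y\cong\VV_y\otimes K_X$ for all $y$. Then the Kodaira--Spencer maps $T_yY\to\Ext^1(\VV_y,\VV_y)$ are not all bijective.
\end{Prop}

\begin{proof}
Suppose they are. Since $\chi(\VV_y,\VV_y)=-D^2$, we have $\dim Y=D^2+2$. The Fitting support maps $Y$ to a scheme of dimension $D^2/2$, by Lemma \ref{lem:divisors}(3). So the support is constant on some smooth locally closed subvariety $Z\subset Y$ with
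\[
\dim Z\ge D^2/2+2 .
\]
For general $z\in Z$, put $V=\VV_z$ and choose an isomorphism $\varphi\colon V\to V\otimes K_X$. By Serre duality the form $b(\xi,\eta)=\tr(\varphi\circ\xi\circ\eta)$ on $\Ext^1(V,V)$ is nondegenerate. We show that $b$ vanishes on $T_zZ\times T_zZ$. This gives $\dim Z\le D^2/2+1$, a contradiction.

Let $R$ be the reduced support, $\widetilde R$ its normalization and $\mathfrak c\subset\OO_R$ the conductor. Let $\mathfrak m$ be the ideal of the reduced singular locus of $R$. Filter $\VV|_Z$ by the subsheaves annihilated by the powers of $\OO_X(-R)$. Each graded piece $W$ embeds in a twist of $\VV|_Z$, so it is torsion-free on $Z\times R$. Hence $\mathfrak cW$ is a module on $Z\times\widetilde R$. Refine the filtration by the subsheaves $\mathfrak m^iW+\mathfrak cW$ of $W$, which decrease from $W$ to $\mathfrak cW$. Each graded piece is now either a module on $Z\times\widetilde R$ or annihilated by $\mathfrak m$.

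By generic flatness we may shrink $Z$ so that all graded pieces are flat and the construction commutes with restriction to points of $Z$. The filtration of $V$ is then canonical, so $\varphi$ preserves it. A tangent vector to $Z$ gives a self-extension of $V$ as a filtered sheaf, which is exact on graded pieces. So $\xi,\eta\in T_zZ$ lift to the filtered derived category. There the trace is additive \cite[V.3.7]{Ill71}; for twisted sheaves one uses filtered resolutions by twisted vector bundles in the same way. Thus
\[
b(\xi,\eta)=\sum_i\tr(\varphi_i\circ\xi_i\circ\eta_i),
\]
where $\xi_i,\eta_i$ are the Kodaira--Spencer classes of the $i$th graded piece. For a piece annihilated by $\mathfrak m$, these are extensions of vector spaces, so they vanish. For a piece on $\widetilde R$, the product $\xi_i\circ\eta_i$ comes from an $\Ext^2$ group on a smooth curve, so it vanishes too.
\end{proof}

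\section{Dimension estimates}

We estimate the strictly semistable locus with a filtration that controls the $\Ext^2$ groups between its steps. Filtrations of this kind are used in \cite{KY08} for sheaves and in \cite{CB03} for quivers.

\begin{Lem}\label{lem:estimate}
Let $\v^2>0$ and $\sigma\in\Sigma$. Assume that $\dim\MM_\sigma(\t)\le\t^2$ whenever $0<\t^2<\v^2$.
\begin{enumerate}
\item The strictly semistable locus of $\MM_\sigma(\v)$ has dimension at most $\v^2$.
\item Suppose that no Hilbert--Chow class is aligned with $\v$. Then, outside a constructible set of dimension less than $\v^2$, each strictly semistable object is an extension of two stable objects whose Mukai vectors form an exceptional splitting.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:cone}, the Mukai vector $\t$ of a stable factor of a strictly semistable object satisfies $0\le\t^2<\v^2$. Put $\epsilon(\t)=1$ if $\t$ is isotropic and lies in $P$, and $\epsilon(\t)=0$ otherwise. The hypothesis and Theorem \ref{thm:isotropic} give
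\begin{equation}\label{eq:factor}
\dim M^s_\sigma(\t)\le\t^2+1+\epsilon(\t).
\end{equation}

Let $E=E^0$ be strictly semistable, and choose a stable subobject $T_1$ in $\PP$. Given a stable subobject $T_i\subset E^{i-1}$, set
\[
e_i=\hom(T_i,E^{i-1}),\qquad E^i=E^{i-1}/T_i^{\oplus e_i}.
\]
If $\Hom(T_i\otimes K_S^{-1},E^i)\ne0$, take $T_{i+1}=T_i\otimes K_S^{-1}$, and say that $i$ and $i+1$ belong to the same \emph{string}. Otherwise, if $E^i\neq0$, start a new string with any stable subobject $T_{i+1}\subset E^i$. By Serre duality,
\begin{equation}\label{eq:ext2}
\ext^2(E^i,T_i^{\oplus e_i})=
\begin{cases}e_ie_{i+1}&\text{if $i$ and $i+1$ belong to the same string,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Number the strings $a=1,\dots,q$. All $T_i$ in string $a$ have the same Mukai vector $\t_a$. Put $n_a=\sum_{i\in a}e_i$, $\w_a=n_a\t_a$ and $\epsilon_a=\epsilon(\t_a)$. Since $\CC\cap(\v-\CC)$ is bounded, there are finitely many possibilities for these numerical data. We fix one and count parameters.

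A string is determined by its first member. So the tuples $(T_i^{\oplus e_i})_{i\in a}$ form a locus of stack dimension at most $\dim M^s_\sigma(\t_a)-\sum_{i\in a}e_i^2$. We rebuild $E$ from these factors, starting with the last one. The stack of extensions of $E^i$ by $T_i^{\oplus e_i}$ has dimension
\[
(\ext^1-\hom)(E^i,T_i^{\oplus e_i})=\langle\v(E^i),e_i\v(T_i)\rangle+\ext^2(E^i,T_i^{\oplus e_i}).
\]
Forgetting the filtration is representable, so it does not raise dimensions. Within a string we have
\[
\sum e_i^2-\sum e_ie_{i+1}\ge1,\qquad\sum_{i<j}e_ie_j\le\binom{n_a}2 ,
\]
the first because the left side is a positive definite integral form. With \eqref{eq:factor} and \eqref{eq:ext2}, the objects with the given data therefore form a locus of dimension at most
\[
\sum_a\Big(\t_a^2+\epsilon_a+\binom{n_a}2\t_a^2\Big)+\sum_{a<b}\langle\w_a,\w_b\rangle=\v^2-\delta,
\]
where
\[
\delta=\sum_a\Big(\frac{(n_a-1)(n_a+2)}2\,\t_a^2-\epsilon_a\Big)+\sum_{a<b}\langle\w_a,\w_b\rangle .
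\]

If $q=1$, then $\t_1^2>0$ and $n_1\ge2$, so $\delta>0$. Let $q\ge2$, and join $a\neq b$ by an edge when $\langle\w_a,\w_b\rangle>0$. This graph is connected, by \eqref{eq:cone} and $\v^2>0$. So $\sum_{a<b}\langle\w_a,\w_b\rangle\ge q-1$, and $\delta\ge0$ if some $\epsilon_a$ vanishes. If all $\epsilon_a=1$, then all pairings are divisible by $m$, and their sum is at least $2(q-1)\ge q$. Again $\delta\ge0$. This proves (1).

For (2) we use
\[
\delta\ge\sum_a\Big(\tfrac12\langle\w_a,\v-\w_a\rangle-\epsilon_a\Big).
\]
A term with $\epsilon_a=0$ is positive. A term with $\epsilon_a=1$ equals $\frac12n_a\langle\t_a,\v\rangle-1$, and $\langle\t_a,\v\rangle\ge2$ because $\t_a$ is not a Hilbert--Chow class. So $\delta=0$ forces $\epsilon_a=n_a=1$ and $\langle\t_a,\v\rangle=2$ for all $a$. The pairings are divisible by $m\geq2$, so each vertex lies on exactly one edge. The graph is connected, so $q=2$.
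\end{proof}

\begin{Thm}\label{thm:dimension}
If $\v^2>0$ and $\sigma\in\Sigma$, then $\MM_\sigma(\v)$ is a local complete intersection of dimension $\v^2$ at each of its points.
\end{Thm}

\begin{proof}
By \eqref{eq:lower} it suffices to prove $\dim\MM_\sigma(\v)\le\v^2$. We use induction on $\v^2$, for all $\sigma$ at once, so that Lemma \ref{lem:estimate} is available. Suppose that $\mathcal Y$ is an irreducible component of dimension greater than $\v^2$. Write $\v=(r,aA_0+bB_0,s)$. The group $\Gamma$ acts on $(r,a)$ as it acts on $y$. By Lemma \ref{lem:Gamma} we may assume that $r=0$ and $c_1(\v)$ is ample, or that $r>0$ and $a=0$.

Consider the set of $\sigma'\in\Sigma$ for which $\mathcal Y$ contains a $\sigma'$-semistable object. It is closed by (S2). For $\sigma'$ in this set, the $\sigma'$-semistable objects of $\mathcal Y$ form an open substack of dimension greater than $\v^2$. By Lemma \ref{lem:estimate}(1) one of them is $\sigma'$-stable, and it stays stable near $\sigma'$. So the set is also open, and it is all of $\Sigma$. Thus, for each $\sigma'$, the general object of $\mathcal Y$ is $\sigma'$-stable.

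Choose a polarization $\omega$. If $r>0$, take it so close to the ray of $B$ that all $\mu_\omega$-semistable sheaves with Mukai vector $\v$ lie in $\TT$. This is possible by \cite[\S5.3]{HL10}, where only the Bogomolov inequality and the Hodge index theorem are needed. By (S5), the moduli scheme of $\omega$-stable sheaves has a component of dimension at least $\v^2+2$. Since
\[
\ext^1(E,E)=\v^2+1+\hom(E,E\otimes K_S)\le\v^2+2,
\]
the moduli scheme is smooth along this component, and all its sheaves satisfy $E\cong E\otimes K_S$. On an \'etale chart we obtain a family with bijective Kodaira--Spencer maps.

If $r=0$, this contradicts Proposition \ref{prop:support} on $S$. If $r>0$, apply $\Psi^{-1}$. By Lemma \ref{lem:spectral} we get a flat family of simple twisted sheaves of pure dimension one on $J$, whose support has square $\v^2$. Equivalences respect Serre functors and Kodaira--Spencer maps, so this contradicts Proposition \ref{prop:support} on $J$.
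\end{proof}

In particular, the hypothesis of Lemma \ref{lem:estimate} always holds.

\section{Existence of stable objects}

Throughout this section $\v\in\tL$ satisfies $\v^2>0$. We first show that a Hilbert--Chow class is an obstruction. The argument follows the abelian case \cite[\S4]{MYY}.

\begin{Prop}\label{prop:obstruction}
If a Hilbert--Chow class $\u$ is aligned with $\v$ at $\sigma$, then no object of class $\v$ is $\sigma$-stable.
\end{Prop}

\begin{proof}
The vector $\u$ is primitive and lies in $P$. By Lemma \ref{lem:nowalls} and Theorem \ref{thm:isotropic}, $M^s_\sigma(\u)$ is a projective moduli space of sheaves of dimension two. It is fine, since $\langle\u,\v\rangle=1$ \cite[Theorem 4.6.5]{HL10}. Let $M$ be a two-dimensional component with its reduced structure. Lemma \ref{lem:FM} gives an equivalence $\Phi\colon\Db(M)\to\Db(S)$, which we shift so that all $\Phi(\OO_t)$ lie in $\PP$.

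Let $E\in\PP$ be stable of class $\v$. Then $\Ext^i(\Phi(\OO_t),E)$ vanishes for $i\ne1$, and has dimension $\langle\u,\v\rangle=1$ for $i=1$. So $\Phi^{-1}(E)$ is a shifted line bundle, and $\v^2=-\chi(\OO_M)$. But $K_M$ is torsion, so $\chi(\OO_M)\ge0$. This is a contradiction.
\end{proof}

\begin{Prop}\label{prop:stable}
Suppose that no Hilbert--Chow class is aligned with $\v$ at $\sigma$. If $\MM_\sigma(\v)$ is nonempty, then it contains a stable object. The stable objects are dense unless $\v$ has an exceptional splitting into aligned vectors.
\end{Prop}

\begin{proof}
The second claim follows from \eqref{eq:lower} and Lemma \ref{lem:estimate}(2). For the first, suppose that $\MM=\MM_\sigma(\v)$ is nonempty and has no stable object. Then the general object of each component is an extension of two stable objects, given by an exceptional splitting $\v=\u_1+\u_2$ in $\CC$. In particular $m=2$ and $\dim\MM=4$.

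The splitting is unique up to order. Indeed, let $\u'$ belong to another one. Then $2=\langle\u',\u_1\rangle+\langle\u',\u_2\rangle$ is a sum of nonnegative even integers. So $\u'$ is proportional to some $\u_i$, and the two are equal because both pair to $2$ with $\v$.

For an isotropic $\w\in\CC\cap\Lambda$, let $\mathcal Z(\w)\subset\MM$ be the set of objects that receive a nonzero map from an object of $\MM_\sigma(\w)$. The stack $\MM_\sigma(\w)$ is universally closed, by Lemma \ref{lem:nowalls} and Langton's theorem \cite[\S2.B]{HL10}. By semicontinuity, $\mathcal Z(\w)$ is closed. Writing $\mathcal Z_i=\mathcal Z(\u_i)$, we get $\MM=\mathcal Z_1\cup\mathcal Z_2$.

Let $\mathcal U\subset\MM$ be the complement of the finitely many $\mathcal Z(\rho\u_i)$ with $0<\rho<1$ and $\rho\u_i\in\Lambda$. An object of $\mathcal U\cap\mathcal Z_i$ has a stable subobject with Mukai vector $\rho\u_i$ for some $0<\rho\le1$, and necessarily $\rho=1$. Hence $\mathcal U\cap\mathcal Z_1\cap\mathcal Z_2$ consists of direct sums of two stable objects with Mukai vectors $\u_1$ and $\u_2$. By Theorem \ref{thm:isotropic} it has stack dimension at most $2$, so codimension at least $2$.

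Let $E_1,E_2$ be the stable factors of one of the extensions above, with $\v(E_i)=\u_i$. Then $E_1\oplus E_2\in\mathcal U$. Since $\langle\u_1,\u_2\rangle>0$, there are non-split extensions of $E_2$ by $E_1$ and of $E_1$ by $E_2$. Both specialize to $E_1\oplus E_2$, and they lie in $\mathcal Z_1\setminus\mathcal Z_2$ and $\mathcal Z_2\setminus\mathcal Z_1$ respectively.

Consider the local ring of a smooth atlas of $\mathcal U$ at a point over $E_1\oplus E_2$. We have shown that removing a closed set of codimension at least two disconnects its spectrum. But this ring is Cohen--Macaulay by Theorem \ref{thm:dimension}, and the spectrum of a Cohen--Macaulay local ring is connected in codimension one \cite{Har62}. This is a contradiction.
\end{proof}

\begin{Prop}\label{prop:nonempty}
The stack $\MM_\sigma(\v)$ is nonempty for every $\sigma\in\Sigma$.
\end{Prop}

\begin{proof}
Let $\Sigma_\v$ be the set of $\sigma$ with $\MM_\sigma(\v)\ne\varnothing$. It is closed by (S2). We show that it is nonempty and open.

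First, if $y$ is primitive, then every lift of $(1,j)\otimes y$ to $\tL$ is the class of a stable object. Indeed, a twist by a line bundle reduces to $j=0$, and $\Gamma$ reduces further to $(1,0,0)$ or $(0,A_0,0)$. Their lifts are the classes of line bundles and, by Lemma \ref{lem:divisors}(2), of sheaves $\OO_F$.

In $\Lambda$ we can write
\[
\v=(r,aA_0+bB_0,s)=(1,0)\otimes(r-b,a-s)+(1,1)\otimes(b,s)=:\w_1+\w_2 .
\]
The $\w_i$ are isotropic and $\langle\w_1,\w_2\rangle=\v^2/2>0$. So their orthogonal complement contains a vector $\xi$ with $\xi^2>0$. By (S3), the plane spanned by $\v$ and $\xi$ corresponds to some $\sigma\in\Sigma$, and $Z_\sigma(\w_1)$, $Z_\sigma(\w_2)$ lie on the same ray. Each $\w_i$ is a positive multiple of a vector as in the previous paragraph. So a direct sum of stable objects of one phase has Mukai vector $\v$. By changing the lift of one summand, we obtain the prescribed class in $\tL$. Thus $\Sigma_\v\ne\varnothing$.

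Now let $\sigma\in\Sigma_\v$. If no Hilbert--Chow class is aligned with $\v$, then Proposition \ref{prop:stable} gives a stable object, which stays stable near $\sigma$. Suppose that a Hilbert--Chow class $\u$ is aligned, and consider the stable factors of an object of $\MM_\sigma(\v)$. By \eqref{eq:cone}, one factor $E'$ has pairing $1$ with $\u$, and the other factors $Q_1,\dots,Q_N$ have Mukai vectors in $\Z_{>0}\u$. As $\u$ is primitive and lies in $P$, Theorem \ref{thm:isotropic} gives $\v(Q_i)=\u$. By \eqref{eq:lower} the space $M^s_\sigma(\u)$ has no isolated points. So we may deform the $Q_i$, without changing their classes in $\tL$, until they are pairwise non-isomorphic.

The groups $\Ext^1(Q_i,E')$ and $\Ext^1(E',Q_i)$ are nonzero. Form extensions
\[
0\to E'\to E_+\to\bigoplus_iQ_i\to0,\qquad0\to\bigoplus_iQ_i\to E_-\to E'\to0
\]
with all components nonzero. A nonzero subobject of $E_+$ in $\PP$ contains $E'$. Otherwise it would embed in $\bigoplus Q_i$, contain some $Q_i$, and split the $i$th component. So its Mukai vector is $\v(E')+j\u$ with $0\le j\le N$. By (S2), $E_+$ is $\sigma'$-semistable for all $\sigma'$ near $\sigma$ with $\phi'(E')\le\phi'(\u)$. Dually, $E_-$ is $\sigma'$-semistable when $\phi'(E')\ge\phi'(\u)$. Hence $\Sigma_\v$ is open.
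\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main:Bridgeland}]
Part (1) is Theorem \ref{thm:dimension} with Proposition \ref{prop:nonempty}. Parts (2) and (3) then follow from Propositions \ref{prop:obstruction} and \ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:isotropic}]
Let $E$ be $\mu_\omega$-stable with $\v(E)^2=0$, and let $\ell$ be the length of $E^{\vee\vee}/E$. Then $0\le\v(E^{\vee\vee})^2=-2\ell\rk E$, so $E$ is locally free. The criterion now follows from Lemma \ref{lem:nowalls} and Theorem \ref{thm:isotropic}. By (S4) and \eqref{eq:cone}, a $\mu_\omega$-semistable sheaf with Mukai vector $n\u$ exists exactly when $n$ is a sum of integers satisfying (a), (b) or (c). Cases (a) and (b) allow the integer $1$, and case (c) allows only $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:positive}]
Lift $\v$ to $\tL$ using $L$. Since $\Pic^0(S)(k)$ is divisible, any sheaf of this class has a twist with determinant $L$.

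For (1) and (2), take $\sigma=\sigma_{\omega,D/r}$. By (S4), the stable objects of class $\v$ are, up to even shift, the $\mu_\omega$-stable locally free sheaves. The $\mu_\omega$-semistable sheaves form an open substack of $\MM_\sigma(\v)$. A vector $\u$ is aligned with $\v$ exactly when $\omega.(r\,c_1(\u)-\rk(\u)D)=0$.

The cone $\CC$ of $\v$ contains $\mathbf p=(0,0,-1)$, and $\langle\u,\mathbf p\rangle=\rk\u$. Since $r\ge2$, a Hilbert--Chow class is not a multiple of $\mathbf p$. So by \eqref{eq:cone} an aligned Hilbert--Chow class has positive rank. Theorem \ref{main:Bridgeland} now gives the equivalence of (b) and (c), and also part (2).

Clearly (b) implies (a). Suppose that (a) holds for a sheaf $E$, and that $\u$ violates (c). If $\ell$ is the length of $E^{\vee\vee}/E$, then
\[
1=\langle\u,\v\rangle=\langle\u,\v(E^{\vee\vee})\rangle+\ell\rk\u\ge\ell m
\]
by \eqref{eq:cone}. So $\ell=0$ and $E$ is $\sigma$-stable, contrary to Theorem \ref{main:Bridgeland}(2).

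For (3), take $\sigma=\sigma_{t\omega,\beta}$ as in (S5), with $t$ large and transcendental. Write $e^{-\beta}\w=(r_\w,D_\w,s_\w)$ for $\w\in\Lambda$. Then
\[
Z_\sigma(\w)=\tfrac12t^2\omega^2r_\w-s_\w+it\,\omega.D_\w .
\]
So $\w$ is aligned with $\v$ exactly when $(r_\w,\omega.D_\w,s_\w)$ is proportional to $(r_\v,\omega.D_\v,s_\v)$. This says that their Hilbert polynomials are proportional. Now apply Theorem \ref{main:Bridgeland}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:bound}]
Suppose that $\u$ violates (c). Then $\v$ is primitive, because $\langle\u,\v\rangle=1$. Put $N=\v^2/2$ and $\u'=\v-N\u$. The vector $\u'$ is isotropic, lies in $\CC$, and has $\langle\u,\u'\rangle=1$. It is not a multiple of $\mathbf p$, because $\rk\u\geq2$. So it has positive rank. Write $\u=x\otimes y$ and $\u'=x'\otimes y'$ with $x_0,y_0,x_0',y_0'>0$. Since $m\mid x_0$ and $\lambda\mid y_0$,
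\[
r=Nx_0y_0+x_0'y_0'\ge N|G|+1 .
\]
By \eqref{eq:tensor} we have $\det(x,x')=-\det(y,y')=\pm1$. The equality $\mu_\omega(\u)=\mu_\omega(\u')$ then says that $\omega$ is proportional to $x_0x_0'A_0+y_0y_0'B_0$. For fixed $r$ this leaves finitely many rays.

For the last claim, take $\u=(|G|,B-A,-1)\in P$ and $\v=(1,0,0)+N\u$. Then $\u^2=0$ and $\langle\u,\v\rangle=1$, and both vectors have $\mu_{A+B}$-slope zero.
\end{proof}

\begin{Rem}\label{rem:generic}
In the last proof $x_0'$ is prime to $m$, so both $\u$ and $\u'$ are Mukai vectors of stable bundles by Theorem \ref{main:isotropic}. Hence there is a $\mu_\omega$-semistable direct sum with Mukai vector $\v$ whose summands have different values of $c_1/\rk$. So $\omega$ lies on a wall. The same holds for an aligned exceptional splitting in which both ranks are positive. For generic $\omega$, condition (c) therefore always holds, and the exception in Theorem \ref{main:positive}(2) requires $\v=\u_1+\mathbf p$ with $\u_1\in P$ of rank two. Up to twisting by a line bundle, this means $\v=(2,0,-1)$ with $m=2$, or $\v=(2,B_0,-1)$ with $(m,\lambda)=(2,1)$. These are the two exceptional cases of \cite[Theorem 1.1(2)]{Nue}.
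\end{Rem}

\begin{thebibliography}{99}
\bibitem{AK80} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).
\bibitem{AB13} D. Arcara and A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. 15 (2013).
\bibitem{Ati57} M. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).
\bibitem{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem{BM11} A. Bayer and E. Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. 160 (2011).
\bibitem{BM14} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing}, Invent. Math. 198 (2014).
\bibitem{BMOY} B. Bolognese, A. Marian, D. Oprea and K. Yoshioka, \emph{On the strange duality conjecture for abelian surfaces II}, arXiv:1402.6715.
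\bibitem{BoMu77} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.\ $p$, II}, in Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977.
\bibitem{BoMu76} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.\ $p$, III}, Invent. Math. 35 (1976).
\bibitem{Bri98} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998).
\bibitem{Bri08} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem{CB03} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).
\bibitem{Gro68} A. Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.
\bibitem{Har62} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962).
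\bibitem{Huy06} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.
\bibitem{Huy08} D. Huybrechts, \emph{Derived and abelian equivalence of K3 surfaces}, J. Algebraic Geom. 17 (2008).
\bibitem{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{Ill71} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem{Kos} N. Koseki, \emph{On the Bogomolov--Gieseker inequality in positive characteristic}, arXiv:2008.09800.
\bibitem{KY08} K. Kurihara and K. Yoshioka, \emph{Holomorphic vector bundles on non-algebraic tori of dimension 2}, Manuscripta Math. 126 (2008).
\bibitem{Lan04} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).
\bibitem{Lau88} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
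\bibitem{Lie06} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem{MS17} E. Macr\`i and B. Schmidt, \emph{Lectures on Bridgeland stability}, in Moduli of Curves, Springer, 2017.
\bibitem{Mar22} G. Martin, \emph{Automorphism group schemes of bielliptic and quasi-bielliptic surfaces}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022).
\bibitem{Mas} E. Mason, \emph{Vector bundles on bielliptic surfaces: Ulrich bundles and degree of irrationality}, arXiv:2506.10696.
\bibitem{MYY} H. Minamide, S. Yanagida and K. Yoshioka, \emph{Fourier--Mukai transforms and the wall-crossing behavior for Bridgeland's stability conditions}, arXiv:1106.5217.
\bibitem{Nue} H. Nuer, \emph{Stable sheaves on bielliptic surfaces: from the classical to the modern}, arXiv:2107.13370.
\bibitem{NY} H. Nuer and K. Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, Adv. Math. 372 (2020).
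\bibitem{Pis} A. Piskunov, \emph{Topology and geometry of moduli spaces of semistable sheaves on bielliptic surfaces}, arXiv:2607.18918.
\bibitem{Ser90} F. Serrano, \emph{Divisors of bielliptic surfaces and embeddings in $\P^4$}, Math. Z. 203 (1990).
\bibitem{Sos} P. Sosna, \emph{Fourier--Mukai partners of canonical covers of bielliptic and Enriques surfaces}, arXiv:1101.1044.
\bibitem{Tak73} F. Takemoto, \emph{Stable vector bundles on algebraic surfaces II}, Nagoya Math. J. 52 (1973).
\bibitem{Toc} Y. Tochitani, \emph{Autoequivalences of derived categories of bielliptic surfaces}, arXiv:2603.29471.
\bibitem{Tod08} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).
\bibitem{Ume75} H. Umemura, \emph{Stable vector bundles with numerically trivial Chern classes over a hyperelliptic surface}, Nagoya Math. J. 59 (1975).
\bibitem{YY} S. Yanagida and K. Yoshioka, \emph{Bridgeland's stabilities on abelian surfaces}, arXiv:1203.0884.
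\bibitem{Zow} M. Zowislok, \emph{On the existence of $(H,A)$-stable sheaves on K3 or abelian surfaces}, arXiv:1302.4873.
\end{thebibliography}

\end{document}
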